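# A short proof of the Bartholdi–Erschler growth theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartholdi and Erschler constructed torsion groups of growth $\exp(n^{1-(1-\alpha)^k})$ and torsion-free groups of growth $\exp(n^{1-(1-\alpha)^k}\log n)$, where $\alpha\approx0.7674$. We give a short proof that starts from the definition of the Grigorchuk group and quotes no theorem about it. The upper bound is a direct encoding, the lower bound comes from a two-to-one map, and the torsion-free case needs no further counting.

## 1. Introduction

For a group $\Gamma$ with a finite symmetric generating set, let $v_\Gamma(n)$ be the number of elements of length at most $n$. Write $f\sim g$ if $f(n)\le g(Ln)$ and $g(n)\le f(Ln)$ for some $L$ and all large $n$. Write $f\asymp g$ if $f/g$ lies between two positive constants for all large $n$. Define $\eta\in(0.81,\,0.82)$ and $\alpha$ by
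$$\eta^3+\eta^2+\eta=2,\qquad (2/\eta)^\alpha=2 .$$

**Theorem 1** (Bartholdi–Erschler [3]). *For every $k\ge1$ there are a finitely generated torsion group $K_k$ and a finitely generated torsion-free group $H_k$ with*
$$v_{K_k}(n)\sim\exp\big(n^{1-(1-\alpha)^k}\big),\qquad v_{H_k}(n)\sim\exp\big(n^{1-(1-\alpha)^k}\log n\big).$$

For $k=0$ the formulas stand for bounded and linear growth, and one takes $K_0=\mathbb Z/2$ and $H_0=\mathbb Z$.

We deduce both halves from one estimate. Let $W(A)=A\wr_XG$ be the permutational wreath product of $A$ with the first Grigorchuk group $G$, with the generators defined in §2.

**Theorem 2.** *Let $A$ be any non-trivial finitely generated group. For $n\ge1$ and $r=\lceil n^{1-\alpha}\rceil$,*
$$\tfrac1{16}\,n^\alpha\log v_A(r)\;\le\;\log v_{W(A)}(n)\;\le\;240\,n^\alpha\log v_A(r).$$

The corresponding estimates [3, Lemma 5.1] and [4, Lemma 4.1] assume that the growth of $A$ is log-concave. Theorem 2 has no such hypothesis.

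### Previous proofs

The proof in [3] has six ingredients.

1. Bartholdi's upper bound [1] on the growth of $G$.
2. A bound on the size of inverted orbits, from a recursive inequality solved with a concave majorant (Lemma 4.3 and Proposition 4.4).
3. A bound on the number of inverted orbits, from a second recursive inequality (Lemma 4.9).
4. A count of lamp values, using concavity and treating finite and infinite $A$ separately (Lemma 5.1).
5. Words with large inverted orbits, analysed by an eigenvalue computation and a coupled induction on two sequences of words (Proposition 4.7).
6. Grigorchuk's torsion-free group [10], a description by germs of the kernel of its map to $G$, a cocycle estimate, and a second growth computation (§5.1).

The sequel [4] realises many more growth functions by the same scheme, and the lecture notes [2] also proceed through inverted orbits.

The closest simplification I know is Brieussel's [6]. He uses the self-similarity of the wreath product to describe an element by a tree of sections, which avoids ingredients 1 and 3. He retains versions of 2 and 5, and he assumes that $A$ is finite. This covers $K_1$ but not the other groups in Theorem 1.

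The later works [5, 7, 12] give bounds for $G$ itself of the form $\exp(n^{\alpha\pm\epsilon})$. Such bounds do not determine growth up to $\sim$.

### What is new

- **One encoding replaces ingredients 1–4** (§3). We take sections down to a fixed depth, where only $O(n^\alpha)$ letters from $G$ survive, and write out what is left.
- **A semiconjugacy replaces the analysis in ingredient 5** (§4). An explicit two-to-one map shows that each substitution step doubles the number of lamps reached.
- **A short induction on word length replaces ingredient 6** (§6). It gives a torsion-free subgroup of $W(A\times\mathbb Z^3)\times\mathbb Z$ that maps onto $W(A)$. Theorem 2 then bounds its growth from both sides.

Several ideas are borrowed. Counting by sections and the torsion argument go back to Grigorchuk [8, 9]. The weights are Bartholdi's [1]. The groups $K_k$ and the substitution come from [3], and the self-similarity of $W(A)$ appears in [4, 6]. The construction in §6 is suggested by the Magnus embedding [11] and the germs of [3]. Everything we use is proved below.

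## 2. The groups and the weights

All actions are on the right. Let $X$ be the set of infinite binary sequences with finitely many zeros, and let $\rho=111\cdots$. Let $a$ flip the first digit. For permutations $g_0,g_1$ of $X$, let $(g_0,g_1)$ be the permutation $ix\mapsto i(xg_i)$, where $i\in\{0,1\}$. Such pairs multiply coordinatewise, and $a(g_0,g_1)=(g_1,g_0)a$.

The Grigorchuk group is $G=\langle a,b,c,d\rangle$, where
$$b=(a,c),\qquad c=(a,d),\qquad d=(1,b).\tag{1}$$
The elements $b,c,d$ fix $\rho$. On the sequences $1^i0x$ with a given $i$, two of them flip the first digit of $x$ and the third does nothing. Hence $V=\{1,b,c,d\}$ is a Klein four-group.

Given a group $A$, let $G$ act on the first coordinate of $X\times A$. Let $u\in A$ act by $(\rho,h)\mapsto(\rho,hu)$, fixing all points $(x,h)$ with $x\ne\rho$. Put $W(A)=\langle G,A\rangle$. This is the group $A\wr_XG$ of [3]. Each of its elements has the form
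$$(x,h)\longmapsto(xg,\;hf(x)),$$
where $g\in G$ and $f\colon X\to A$ is finitely supported. We call $f(x)$ the *lamp* at $x$. The kernel of $W(A)\to G$ lies in $\bigoplus_XA$. A homomorphism $A\to A'$, applied to all lamps, induces a homomorphism $W(A)\to W(A')$.

Since $V$ fixes $\rho$, it commutes with $A$. The pair notation extends to permutations of $X\times A$ if we set $i(x,h)=(ix,h)$, and then
$$u=(1,u)\qquad(u\in A).\tag{2}$$

We generate $W(A)$ by $a,b,c,d$ and the generators of $A$, which we call *lamp letters*. Given a word $w$, substitute (1) and (2) and move the original letters $a$ to the right. This gives $w=(w_0,w_1)a^\varepsilon$ with $\varepsilon\in\{0,1\}$. The words $w_0,w_1$ are the *sections* of $w$. Each letter $s=(s_0,s_1)$ other than $a$ contributes $s_0$ to one section and $s_1$ to the other.

Give the lamp letters weight $0$, and put
$$\|a\|=1-\eta^3,\qquad\|b\|=\eta^3,\qquad\|c\|=1-\eta^2,\qquad\|d\|=1-\eta .$$
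These four numbers lie in $(\frac16,1)$. The weight $\|w\|$ of a word is the sum of the weights of its letters. The equation for $\eta$ gives
$$\|b\|=\|c\|+\|d\|,\qquad\|ba\|=1,\qquad\|ca\|=\eta,\qquad\|da\|=\eta^2.\tag{3}$$

**Lemma 3.** *Every word $w$ equals $(w_0,w_1)a^\varepsilon$ in $W(A)$, for some words $w_0,w_1$ that together have as many lamp letters as $w$ and satisfy*
$$\|w_0\|+\|w_1\|\le\eta\|w\|+1 .$$
*If $w$ ends in $a$, the term $+1$ can be omitted.*

*Proof.* The letters $a$ cut $w$ into blocks. In each block, collect the letters $b,c,d$ and replace them by their product in $V$. By the first identity in (3), the weight does not increase. Now take sections.

By (2), the number of lamp letters is preserved. By (1) and (3), a letter $s\in\{b,c,d\}$ contributes total weight exactly $\eta\|sa\|$ to the sections. Pair each such $s$ with the $a$ that follows its block. Only an $s$ in the last block is left unpaired, so $\|w_0\|+\|w_1\|\le\eta(\|w\|+\|a\|)$. If $w$ ends in $a$, no $s$ is unpaired. ∎

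In §§3–4, fix $A\neq1$ and $n\ge1$, and write $W=W(A)$. Define integers $j,m,r$ by
$$(2/\eta)^{j-1}<n\le(2/\eta)^j,\qquad m=2^j,\qquad r=\lceil n^{1-\alpha}\rceil .$$
Then
$$\eta^jn\le m,\qquad n^\alpha\le m\le2n^\alpha,\qquad n\le mr\le4n.\tag{4}$$

## 3. The upper bound

Let $w$ be a word of length at most $n$. Apply Lemma 3 to $w$, then to both resulting words, and so on for $j$ rounds. The total weight $T_i$ after $i$ rounds satisfies $T_0\le n$ and $T_{i+1}\le\eta T_i+2^i$. Hence $T_i\le\eta^in+2^i$, and $T_j\le2m$ by (4).

Write down the $m-1$ bits $\varepsilon$ produced along the way, in a fixed order. Follow them by the $m$ final words, separated by commas. This string determines the element $w\in W$. It contains at most $12m$ letters $a,b,c,d$, since each weighs more than $\frac16$. So it has fewer than $14m$ symbols other than lamp letters. It has at most $n\le mr$ lamp letters, and these form at most $14m$ maximal runs.

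Cut each run into packets of $r$ letters and at most one shorter packet. Altogether there are at most $m$ full packets and at most $14m$ shorter ones. Replace each packet by a single symbol, namely its value in the ball of radius $r$ in $A$. Finally, pad the string with the identity of $A$ to length $30m$.

The string still determines $w\in W$. Its alphabet consists of that ball, the two bits, the comma and $a,b,c,d$. Since $v_A(r)\ge2$, we obtain
$$v_W(n)\le\big(v_A(r)+7\big)^{30m}\le v_A(r)^{120m}.$$
As $m\le2n^\alpha$, this is the upper bound of Theorem 2. ∎

## 4. The lower bound

Consider words in the three *syllables* $B=ba$, $C=ca$, $D=da$, and the substitution
$$\zeta(B)=BDC,\qquad\zeta(C)=BB,\qquad\zeta(D)=CC .$$
The syllables weigh $1,\eta,\eta^2$, and $1+\eta+\eta^2=2/\eta$. So $\zeta$ multiplies weights by exactly $2/\eta$. From (1) we compute, in $G$,
$$\zeta(B)=(aB,\,Ba)\,a,\qquad\zeta(C)=(aCa,\,C),\qquad\zeta(D)=(aDa,\,D).$$

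Define $\pi\colon X\to X$ by
$$\pi(0x)=xa,\qquad\pi(1x)=x .$$
Every point has exactly two preimages. Applying the three formulas above to $y=0x$ and $y=1x$ gives
$$\pi\big(y\,\zeta(p)\big)=\pi(y)\,p\qquad(y\in X)\tag{5}$$
when $p$ is a syllable. Hence (5) holds for every word $p$ in the syllables.

For a word $w$ in the syllables, put
$$O(w)=\{x\in X:\ xp=\rho\text{ for some proper prefix $p$ of }w\}.$$
Prefixes consist of whole syllables and may be empty. This set is a variant of the inverted orbit of [3].

**Lemma 4.** $\pi^{-1}(O(w))\subseteq O(\zeta(w))$.

*Proof.* Suppose $w=psq$, where $s$ is a syllable and $\pi(y)p=\rho$. By (5), the point $y\zeta(p)$ lies in $\pi^{-1}(\rho)=\{\rho,00\rho\}$. If it is $\rho$, we are done. If it is $00\rho$, extend the prefix $\zeta(p)$ by the first syllable of $\zeta(s)$. That syllable is $B$ or $C$, and both send $00\rho$ to $\rho$. The extended prefix is still proper, because $\zeta(s)$ has at least two syllables. ∎

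Take $w=\zeta^j(B)$. Its weight is $(2/\eta)^j<3n$, and each syllable weighs more than $\frac12$. So $w$ has at most $12n$ letters. Since $O(B)=\{\rho\}$, Lemma 4 gives $m=2^j$ distinct points $x_1,\dots,x_m$ and prefixes $p_1,\dots,p_m$ of $w$ with $x_ip_i=\rho$. Each $p_l$ acts as a permutation, so $x_ip_l\neq\rho$ for $l\ne i$.

Choose any $u_1,\dots,u_m\in A$ of length at most $r$, and insert each $u_i$ into $w$ just after $p_i$. The resulting element has length at most $12n+mr\le16n$, and its lamp at $x_i$ is $u_i$. Different choices therefore give different elements, and
$$v_A(r)^m\le v_W(16n)\le v_W(n)^{16}.$$
As $m\ge n^\alpha$, this completes the proof of Theorem 2. ∎

## 5. The torsion groups

Put $t_k=1-(1-\alpha)^k$, so that $t_0=0$ and $t_{k+1}=\alpha+(1-\alpha)t_k$. For $\delta\in\{0,1\}$, Theorem 2 gives
$$\log v_A(n)\asymp n^{t_k}(\log n)^\delta\quad\Longrightarrow\quad\log v_{W(A)}(n)\asymp n^{t_{k+1}}(\log n)^\delta.\tag{6}$$

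Estimates of this form suffice for Theorem 1. Indeed, for $t>0$ the function $F(n)=n^t(\log n)^\delta$ satisfies $F(Ln)\ge L^tF(n)$ for $L\geq1$. Constant factors can thus be absorbed into the argument, and $\log v\asymp F$ implies $v\sim\exp F$.

Let $K_0=\mathbb Z/2$ and $K_{k+1}=W(K_k)$. By (6) with $\delta=0$, these groups have the required growth. Direct sums and extensions of torsion groups are torsion, so it remains to recall why $G$ is torsion.

We use induction on the weight of a word $w$ in $a,b,c,d$. This is legitimate because only finitely many words lie below any given weight. If $w$ contains no $a$, then $w\in V$. Otherwise, permute it cyclically so that it ends in $a$. Lemma 3 gives $w=(w_0,w_1)a^\varepsilon$ with $\|w_0\|+\|w_1\|<\|w\|$. By induction, $w_0$, $w_1$, $w_0w_1$ and $w_1w_0$ have finite order. So does $w^2$, which is $(w_0^2,w_1^2)$ or $(w_0w_1,w_1w_0)$.

This proves the first half of Theorem 1. ∎

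## 6. The torsion-free groups

Let $\Lambda\cong\mathbb Z^3$ be the free abelian group on $e_b,e_c,e_d$, written multiplicatively. In $W(\Lambda)$ consider the commuting elements
$$\hat b=be_b,\qquad\hat c=ce_c,\qquad\hat d=de_d .$$
For a word $w$ in the eight formal letters $a^{\pm1},\hat b^{\pm1},\hat c^{\pm1},\hat d^{\pm1}$, let $\sigma_a(w),\dots,\sigma_d(w)$ be its four exponent sums.

**Lemma 5.** *If $\sigma_a(w)=0$ and $w$ has finite order in $W(\Lambda)$, then $w=1$ in $W(\Lambda)$.*

*Proof.* The product of all lamps is a homomorphism $W(\Lambda)\to\Lambda$. It sends $a,\hat b,\hat c,\hat d$ to $1,e_b,e_c,e_d$. Hence
$$\sigma_b=\sigma_c=\sigma_d=0\quad\text{for every word of finite order in }W(\Lambda).\tag{7}$$

We use induction on the length of $w$. If $w$ contains no $a^{\pm1}$, its letters commute, and $w=1$ by (7). Otherwise, form words $w_0,w_1$ as in §2, using the rules
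$$\hat b^{\pm1}\to(a^{\pm1},\hat c^{\pm1}),\qquad\hat c^{\pm1}\to(a^{\pm1},\hat d^{\pm1}),\qquad\hat d^{\pm1}\to(1,\hat b^{\pm1}).\tag{8}$$
Both words are shorter than $w$, since the letters $a^{\pm1}$ of $w$ contribute nothing to them.

By (1) and (2), we have $\hat b=(a,ce_b)$, $\hat c=(a,de_c)$ and $\hat d=(1,be_d)$. These are the pairs in (8), transformed by the automorphism $\theta$ of $W(\Lambda)$ induced by $e_c\mapsto e_b$, $e_d\mapsto e_c$, $e_b\mapsto e_d$. As $\sigma_a(w)$ is even, it follows that $w=(\theta(w_0),\theta(w_1))$. So $w_0$ and $w_1$ have finite order.

In (8), a letter $a^{\pm1}$ enters one word exactly when $\hat c^{\pm1}$ or $\hat d^{\pm1}$, with the same sign, enters the other. Thus, by (7),
$$\sigma_a(w_i)=\sigma_c(w_{1-i})+\sigma_d(w_{1-i})=0\qquad(i=0,1).$$
By induction $w_0=w_1=1$, and so $w=1$. ∎

Let $\langle z\rangle\cong\mathbb Z$. For a finitely generated torsion-free group $A$, define
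$$H(A)=\langle\,az,\ \hat b,\ \hat c,\ \hat d,\ A\,\rangle\ \le\ W(A\times\Lambda)\times\langle z\rangle .$$

*The group $H(A)$ is torsion-free.* Write an element $h$ of finite order as a word in these generators. Its $\langle z\rangle$-coordinate is trivial, so $az$ has exponent sum $0$. Deleting the letters from $A$ gives a word for the image of $h$ in $W(\Lambda)$, and this image is trivial by Lemma 5. Hence $h$ lies in the torsion-free group $\bigoplus_XA$, and $h=1$.

*Its growth.* Since $v(Ln)\le v(n)^L$ for integers $L\ge1$, passing to a finitely generated subgroup or to a quotient cannot increase the order of magnitude of $\log v$. The group $H(A)$ is a subgroup of $W(A\times\Lambda)\times\mathbb Z$. Forgetting $\Lambda$ and $z$ maps it onto $W(A)$.

Suppose that $\log v_A(n)\asymp n^{t_k}\log n$. A direct factor $\Lambda$ or $\mathbb Z$ adds only $O(\log n)$ to $\log v$. So by (6), both $W(A)$ and $W(A\times\Lambda)\times\mathbb Z$ satisfy $\log v(n)\asymp n^{t_{k+1}}\log n$. The same therefore holds for $H(A)$.

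Taking $H_0=\mathbb Z$ and $H_{k+1}=H(H_k)$ completes the proof of Theorem 1. ∎

## 7. Two complements

This section is not needed for Theorem 1. It recovers two further results of [3].

### Grigorchuk's torsion-free group

In [3], $H_1$ is Grigorchuk's group $\tilde G$ from [10]. As in [4, §2.3], it acts faithfully on integer sequences by $(ix)a=(i+1)x$ and $(ix)s=i(xs_{i\bmod2})$, for $s=(s_0,s_1)$ as in (1). We claim that $\tilde G\cong H(1)$, where $1$ is the trivial group.

In both groups, a word $w$ is trivial if and only if $\sigma_a(w)=0$ and the words $w_0,w_1$ given by (8) are trivial. For $\tilde G$ this is immediate from the action. For $H(1)$ it follows from the proof of Lemma 5.

In both groups, a word without $a^{\pm1}$ is trivial if and only if $\sigma_b=\sigma_c=\sigma_d=0$. Indeed, in $\tilde G$ such a word adds $\sigma_b+\sigma_c$, $\sigma_b+\sigma_d$ or $\sigma_c+\sigma_d$ to the entry after the first even entry, according to its position modulo $3$. By induction on length, the two groups have the same trivial words, which proves the claim.

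So $\tilde G$ embeds in $W(\Lambda)\times\mathbb Z$, and $\log v_{\tilde G}(n)=O(n^\alpha\log n)$. For the reverse bound, read the word $\zeta^j(B)$ of §4 in $H(1)$. After each $p_i$, insert $\hat b^{2l_i}=e_b^{2l_i}$ with $1\le l_i\le r$. The lamps at the points $x_i$ distinguish the resulting $r^m$ elements, which have length at most $20n$. Thus $v_{\tilde G}(n)\sim\exp(n^\alpha\log n)$.

Since $H(A)=A\wr_XH(1)$, starting our induction from $H_1=H(1)$ gives exactly the groups $H_k$ of [3].

### Finitely supported permutations

Theorem 6.1 of [3] embeds the finitary symmetric group of a countably infinite set, as a normal subgroup, in a group of growth between $\exp(n^\alpha)$ and $\exp(n^\alpha\log n)$.

To obtain this, let $P$ be the group of permutations of $X\sqcup\{*\}$ generated by $G$ and the transposition $\tau=(\rho\;*)$. The conjugates of $\tau$ generate the finitary symmetric group of $\rho G\sqcup\{*\}$, and this set is infinite by Lemma 4.

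A word of length at most $n$ equals $(y_1\,*)\cdots(y_l\,*)\,g$, with $g\in G$ and one transposition for each occurrence of $\tau$. Put $Y=\{y_1,\dots,y_l\}$. Reading $\tau$ as the generator of $\mathbb Z$ gives an element of $W(\mathbb Z)$ whose lamps have support exactly $Y$. So there are at most $v_{W(\mathbb Z)}(n)$ possible pairs $(Y,g)$.

Reading each $\tau$ as either element of $\mathbb Z/2$, independently, gives $2^{|Y|}$ distinct elements of $K_1$ of length at most $n$. So $|Y|=O(n^\alpha)$. Each pair $(Y,g)$ accounts for at most $(|Y|+1)!$ elements of $P$, and therefore $\log v_P(n)=O(n^\alpha\log n)$.

Conversely, insert $\tau$ into $w=\zeta^j(B)$ after any subset of the prefixes $p_i$. This multiplies $w$ on the left by a cycle whose support in $X$ consists of the corresponding points $x_i$. Hence $v_P(12n+m)\ge2^m$, which gives the lower bound.
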